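\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\Gr}{\mathfrak G}

\title[Sharp obstructions to universality]{Sharp obstructions to coarse and measurable universality for finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

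\begin{document}

\begin{abstract}
We show that no metric space of at most exponential volume growth coarsely contains every finitely generated group.
No symmetry or bounded geometry is assumed, and the bound is optimal: below every superexponential function there is a locally finite graph that coarsely contains all finitely generated groups.
For targets of bounded geometry, the group that fails to embed can be chosen of intermediate growth, or elementary amenable.
We also show that no locally compact second countable group measurably contains every finitely generated group.
This proves Simon Thomas's conjecture that there is no universal measure equivalence class.
The three obstruction theorems hold for countable families of targets, and each strengthens a result of Tucker-Drob.

The proofs count finite graphs and then realize a suitable sequence of them in one group.
The amenable examples need a large supply of graphs inside finite groups with few generators, which we obtain from Wise's quasiconvex hierarchy theorem.
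\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Simon Thomas \cite{Thomas} asked whether a single geometry, or a single measure equivalence class, can accommodate all finitely generated groups.
Call a quasi-isometry class or a measure equivalence class of finitely generated groups \emph{universal} if every finitely generated group is a subgroup of one of its members.
Thomas conjectured that there is no universal class of either kind.

Tucker-Drob \cite[Theorem~1.1]{TD} settled the quasi-isometric conjecture.
He proved that, given countably many bounded-degree graphs, each with a finitely cobounded coarse quasi-action of a group, some finitely generated group coarsely embeds into none of them.
His group is a graphical small-cancellation group.
We improve this theorem in three directions: the targets, the groups, and the notion of embedding.

First, the quasi-action and the degree bound can both be dropped.
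What matters is volume growth from one point, and we determine the exact threshold.

\begin{theorem}\label{thm:growth}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $(Y_i,y_i)_{i=1}^\infty$ be pointed metric spaces, each satisfying
\begin{equation}\label{eq:growth}
        \liminf_{r\to\infty}\frac{\log|B(y_i,r)|}{r}<\infty .
\end{equation}
Then some finitely generated group coarsely embeds into none of the $Y_i$.
\item Let $V:\N\to[1,\infty)$ be nondecreasing, with $\frac1r\log V(r)\to\infty$.
Then there is a connected locally finite graph, with $|B(o,r)|\leq V(r)$ for some vertex $o$ and all large $r$, which coarsely contains every finitely generated group.
\end{enumerate}
\end{theorem}

Second, for bounded-degree targets the group can be amenable.
Here we exclude all regular maps (Definition~\ref{def:regular}), a class that includes the coarse embeddings.

\begin{theorem}\label{thm:amenable}
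Let $(\Lambda_i)_{i=1}^\infty$ be countable graphs, each of bounded degree.
There is a finitely generated, residually finite group of intermediate growth that admits no regular map into any $\Lambda_i$.
There is also a finitely generated (locally finite)-by-$\Z$ group that admits no such map.
\end{theorem}

\begin{corollary}\label{cor:bounded-geometry}
Given countably many metric spaces of bounded geometry, for example locally compact second countable groups, some group of intermediate growth coarsely embeds into none of them.
In particular, no quasi-isometry class is universal even for the groups of intermediate growth.
\end{corollary}

Third, the obstruction survives for measurable embeddings (Definition~\ref{def:measurable}), on which no integrability condition is imposed.

\begin{theorem}\label{thm:measurable}
Let $(G_i)_{i=1}^\infty$ be locally compact second countable groups.
Then some finitely generated group measurably embeds into none of the $G_i$.
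\end{theorem}

This gives Thomas's conjecture on measure equivalence \cite[Conjecture~1.2]{Thomas}.

\begin{corollary}\label{cor:ME}
There is no universal measure equivalence class of finitely generated groups.
\end{corollary}

The corollaries are deduced in Section~\ref{sec:consequences}.
There we also explain why groups of intermediate growth cannot serve in Theorems~\ref{thm:growth}(a) and~\ref{thm:measurable}.

The general strategy comes from \cite{TD}: count the finite graphs that fit into the target, find one that does not, and place a sequence of such graphs in a group by Osajda's labeling theorem \cite{Osajda}.
Bonnet, Geniet, Tessera and Thomass\'e \cite{BGTT} had earlier combined counting with Osajda's theorem to construct a group of infinite twin-width.
On the measurable side, the closest result we know is the construction by Ioana and Tucker-Drob \cite{ITD} of a continuum of property~(T) groups that are pairwise not measure equivalent.

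Here is an outline of the proofs.
The obstruction graphs for Theorems~\ref{thm:growth}(a) and~\ref{thm:measurable} are binary trees with a matching on the leaves.
The root is placed at the identity of the group, so no symmetry of the target is needed.
If the target has exponential growth, the images of a sparse set of vertices already determine the matching up to exponentially many choices (Proposition~\ref{prop:growth-obstruction}).
A measurable embedding is controlled only at most vertices, but the count tolerates a small proportion of exceptions (Proposition~\ref{prop:robust-obstruction}).
The graph in Theorem~\ref{thm:growth}(b) is explicit (Section~\ref{sec:universal}).

Theorem~\ref{thm:amenable} takes more work, because Osajda's construction does not give amenable groups.
We show that all $n$-sheeted covers of a suitable cubic graph lie in Cayley graphs of finite groups with $n^{\varepsilon}$ generators (Proposition~\ref{prop:finite-groups}).
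We then reduce the number of generators to a constant, at logarithmic cost.
Finally we insert the resulting finite groups into a group of intermediate growth, by a method of Bartholdi and Erschler \cite{BE14,BE17}.

\section{Preliminaries}

Graphs are simple, need not be connected, and carry the path metric.
A graph is \emph{subcubic} if all its degrees are at most $3$.
Finitely generated groups carry word metrics.
Each locally compact second countable group is given a proper left-invariant compatible metric \cite{Struble}.
Balls are closed unless we say otherwise, logarithms are in base $2$, and $0\in\N$.

\subsection{Coarse embeddings and regular maps}

A map $f:X\to Y$ is a \emph{coarse embedding} if
\[
        \rho_-(d(x,x'))\leq d(f(x),f(x'))\leq\rho_+(d(x,x'))
\]
for all $x,x'$, where $\rho_\pm$ are finite nondecreasing functions and $\rho_-(t)\to\infty$.

\begin{definition}\label{def:regular}
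A map between the vertex sets of two graphs is \emph{$(L,M)$-regular} if it is $L$-Lipschitz and each fiber has at most $M$ elements.
It is \emph{regular} if this holds for some $L$ and $M$.
\end{definition}

\begin{lemma}\label{lem:coarse}
Let $f$ be a coarse embedding of a connected bounded-degree graph into a metric space.
Then $f$ is Lipschitz, and for each $R$ there is $M$ such that the preimage of every ball of radius $R$ has at most $M$ elements.
\end{lemma}

\begin{proof}
The map is $\rho_+(1)$-Lipschitz.
The preimage of a ball of radius $R$ has diameter at most $\sup\{t:\rho_-(t)\leq2R\}<\infty$, and the degree bound then bounds its size.
\end{proof}

\subsection{Measurable embeddings}

\begin{definition}\label{def:measurable}
A countable group $K$ \emph{measurably embeds} into a locally compact second countable group $G$ if there are a probability measure preserving action $K\curvearrowright(\Omega,\mu)$ and a measurable map $c:K\times\Omega\to G$ such that, for almost every $\omega$:
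\begin{enumerate}[label=(\roman*)]
\item $c(kk',\omega)=c(k,k'\omega)\,c(k',\omega)$ for all $k,k'\in K$;
\item the set $\{k\in K:c(k,\omega)\in C\}$ is finite for every compact $C\subseteq G$.
\end{enumerate}
\end{definition}

Discrete subgroups are examples, with $\Omega$ a point.
The next lemma is standard.
Its proof applies equally to the measure embeddings of Sako \cite{Sako}.

\begin{lemma}\label{lem:ME}
If the countable groups $H$ and $G$ are measure equivalent, then every subgroup of $H$ measurably embeds into $G$.
\end{lemma}

\begin{proof}
Let $(\Sigma,m)$ be a coupling, with fundamental domains $D$ for $H$ and $\Omega$ for $G$, normalized so that $m(\Omega)=1$.
For $h\in H$ and $\omega\in\Omega$, let $c(h,\omega)$ be the unique $g\in G$ with $gh\omega\in\Omega$.
Then $c$ satisfies (i) for the measure preserving action $h\cdot\omega=c(h,\omega)h\omega$.

Fix $g\in G$.
The function $z\mapsto|\{h\in H:hz\in g^{-1}\Omega\}|$ is $H$-invariant, and its integral over $D$ is $m(g^{-1}\Omega)=1$.
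So it is finite almost everywhere on $\Sigma$.
At $\omega\in\Omega$ it equals $|\{h:c(h,\omega)=g\}|$, which gives (ii).
Both conditions pass to subgroups.
\end{proof}

\subsection{Graphical small cancellation}

A \emph{labeling} of a graph $\Theta$ gives each edge an orientation and a letter from a finite alphabet $S$.
An edge traversed backwards reads the inverse letter.
Paths are directed and nonbacktracking.
The labeling is \emph{reduced} if distinct directed edges leaving a vertex read distinct elements of $S^{\pm1}$.
A \emph{piece} is a nonempty word read along two distinct paths.
We say that $\Theta$ satisfies $C'(1/6)$ if the labeling is reduced and every piece read along a subpath of a simple cycle $\gamma$ has length less than $|\gamma|/6$.
Let $G(\Theta)$ be the group generated by $S$ whose relators are the words read along simple cycles.

The following theorem originates with Gromov \cite{Gromov}.
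For proofs see \cite[Theorem~1]{Ollivier}, \cite{Gruber} and \cite[Section~2]{GS}.

\begin{theorem}\label{thm:graphical}
Suppose that $\Theta$ satisfies $C'(1/6)$.
Then every label-preserving map from a component of $\Theta$ to $\Cay(G(\Theta),S)$ is an isometric embedding.
If $\Theta$ is finite, then $G(\Theta)$ is hyperbolic.
\end{theorem}

\begin{theorem}[Osajda \cite{Osajda}; see also {\cite[Theorem~3.1]{EG}}]\label{thm:osajda}
Let $(\Theta_j)_{j=1}^\infty$ be finite connected subcubic graphs with finite girths $g_j$.
Suppose that $\sup_j\diam(\Theta_j)/g_j<\infty$ and that $1<\lfloor g_j/6\rfloor<\lfloor g_{j+1}/6\rfloor$ for all $j$.
Then $\bigsqcup_j\Theta_j$ has a $C'(1/6)$ labeling by a finite alphabet.
\end{theorem}

\section{Obstruction graphs}

\subsection{Counting graphs with rooted regular maps}

We begin with a rooted form of \cite[Lemma~3.2]{TD}.
The explicit dependence on $L$ will matter in Section~\ref{sec:amenable}.

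\begin{lemma}\label{lem:count}
Let $\Lambda$ be a graph of maximum degree at most $\Delta$, let $o$ be a vertex, and let $L,M\geq1$ be integers.
Consider the subcubic graphs on $s$ vertices each of whose components has an $(L,M)$-regular map into $\Lambda$ with $o$ in its image.
They form at most $\bigl(2M^3(\Delta+1)^{3L}\bigr)^s$ isomorphism classes.
\end{lemma}

\begin{proof}
Let $\Lambda'$ be the graph on $V(\Lambda)\times\{1,\dots,M\}$ in which distinct vertices $(u,i)$ and $(u',i')$ are adjacent when $d(u,u')\leq L$.
A ball of radius $1$ in $\Lambda'$ has at most $D=M(\Delta+1)^L$ vertices.

A component with $v$ vertices is isomorphic to a connected subgraph of $\Lambda'$ containing $(o,1)$.
This subgraph has at most $3v/2$ edges, and some walk from $(o,1)$ crosses each of them twice and crosses no other edge.
If pauses are allowed, we may assume that the walk has exactly $3v$ steps.
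The walk determines the subgraph, so there are at most $D^{3v}$ possibilities for the component.
Finally, there are fewer than $2^s$ ordered lists of component sizes.
\end{proof}

\subsection{Trees with a matching}

Let $n\geq8$, and put $N=2^n$ and $s=2N-1$.
Let $T_n$ be the complete rooted binary tree of depth $n$, which has $N$ leaves and $s$ vertices.
Let $\cX_n$ be the set of graphs of girth greater than $n/2$ that are obtained from $T_n$ by adding a matching of $N/4$ edges between leaves.
Each $X\in\cX_n$ is connected and subcubic, with
\begin{equation}\label{eq:girth}
        \diam(X)\leq2n,\qquad n/2<\girth(X)\leq2n+1 .
\end{equation}
We count these graphs by a greedy argument in the tradition of \cite{ES,LS}.

\begin{lemma}\label{lem:supply}
We have $|\cX_n|\geq(N/4)^{N/4}$.
Each isomorphism class contains at most $s3^s$ members of $\cX_n$.
\end{lemma}

\begin{proof}
Add the edges one at a time, always joining two unmatched leaves at distance greater than $n/2$ in the current graph.
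At each step at least $N/2$ leaves are unmatched, and a ball of radius $n/2$ has at most $3\cdot2^{n/2}\leq N/4$ vertices.
So there are at least $\frac12\cdot\frac N2\cdot\frac N4=(N/4)^2$ choices.
Each outcome lies in $\cX_n$ and arises from at most $(N/4)!\leq(N/4)^{N/4}$ sequences of choices.
This proves the first claim.

Fix $X\in\cX_n$.
An isomorphism from $X'\in\cX_n$ to $X$ is in particular a graph homomorphism $T_n\to X$, and this homomorphism determines $X'$.
There are at most $s3^{s-1}$ such homomorphisms.
\end{proof}

\subsection{Targets of exponential growth}

In the next statement, the radius $R$ is chosen before the multiplicity $M$.
This is where a coarse embedding gives more than a regular map.

\begin{proposition}\label{prop:growth-obstruction}
Let $(Y,y_0)$ satisfy \eqref{eq:growth}, and let $L\geq1$ be an integer.
There is $R=R(Y,y_0,L)$ with the following property.
For every $M\geq1$ there are arbitrarily large $n$ for which some $X\in\cX_n$ admits no map $f:V(X)\to Y$ such that
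\begin{enumerate}[label=(\roman*)]
\item $f$ is $L$-Lipschitz and sends the root into $B(y_0,L)$;
\item the preimage of every ball of radius $R$ has at most $M$ elements.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $C\geq1$ such that $|B(y_0,r)|\leq2^{Cr}$ for an unbounded set of $r$.
For such an $r\geq3L$, put $n=\lfloor r/L\rfloor-1$.
Then $L(n+1)\leq r\leq2Ln$.
Hence there are arbitrarily large $n$ with
\[
        |B(y_0,L(n+1))|\leq N^{2CL}.
\]
Fix an integer $t$ with $2^t\geq16CL$, and set $R=L(2t+1)$.

Let $n\geq\max\{t,8\}$ be as above.
Call the $N/2^t$ vertices of depth $n-t$ \emph{checkpoints}, and write $x^*$ for the checkpoint above a leaf $x$.
Suppose that $X\in\cX_n$ admits a map $f$ satisfying (i) and (ii).
By (i), the image of $f$ lies in $B(y_0,L(n+1))$.
So the number of possible restrictions of $f$ to the checkpoints is at most
\[
        \bigl(N^{2CL}\bigr)^{N/2^t}\leq N^{N/8}.
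\]

Fix this restriction.
If a leaf $x$ is matched to $y$, then $d_X(x^*,y^*)\leq2t+1$, so $f(y^*)\in B(f(x^*),R)$.
By (ii), this leaves at most $M$ candidates for $y^*$, and hence at most $2^tM$ candidates for $y$.
The leaf $x$ may also be unmatched.
Therefore at most
\[
        N^{N/8}(1+2^tM)^N
\]
members of $\cX_n$ admit such a map.
For large $n$ this is less than $(N/4)^{N/4}$, and Lemma~\ref{lem:supply} finishes the proof.
\end{proof}

\subsection{Maps with exceptional vertices}

Let $G$ be a locally compact second countable group, and let $f:V(X)\to G$ be any map.
Call a vertex $x$ \emph{$(L,M)$-good} if $d(f(x),f(y))\leq L$ for every neighbor $y$ of $x$, and at most $M$ vertices $y$ satisfy $d(f(x),f(y))\leq2$.
Otherwise call $x$ \emph{$(L,M)$-bad}.

\begin{proposition}\label{prop:robust-obstruction}
Fix $G$ and integers $L,M\geq1$.
For all large $n$ there is $X\in\cX_n$ such that, for every map $f:V(X)\to G$, more than $s/100$ vertices are $(L,M)$-bad.
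\end{proposition}

\begin{proof}
Let $Z\subseteq G$ be a maximal set that contains $1$ and has pairwise distances at least $1$.
Choose $p:G\to Z$ with $d(g,p(g))<1$ for all $g$; then $p(1)=1$.
Let $\Lambda$ be the graph on $Z$ that joins distinct points at distance at most $L+2$.
By compactness and left invariance, there is $\Delta$ such that every ball of radius $L+2$ in $G$ is covered by $\Delta$ open balls of radius $1/2$.
So $\Lambda$ has maximum degree at most $\Delta$.

Suppose that $X\in\cX_n$ has a map $f$ with at most $s/100$ bad vertices.
Delete all edges at bad vertices to obtain a spanning subgraph $X'$.
Each component of $X'$ is a single vertex or consists of good vertices.
If $x_0$ is a vertex of the component, then
\[
        x\longmapsto p\bigl(f(x_0)^{-1}f(x)\bigr)
\]
is a $(1,M)$-regular map from the component into $\Lambda$ that sends $x_0$ to $1$.
By Lemma~\ref{lem:count}, there are at most $a^s$ possible isomorphism classes for $X'$, where $a$ does not depend on $n$.

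We recover $X$ from $X'$ by adding at most $3s/100$ edges, which can be done in at most $s^{6s/100}$ ways.
By Lemma~\ref{lem:supply}, the number of such $X\in\cX_n$ is therefore at most
\[
        s3^sa^ss^{6s/100}\leq 2N(3a)^{2N}(2N)^{0.12N}.
\]
For large $n$ this is less than $(N/4)^{N/4}\leq|\cX_n|$.
\end{proof}

\section{The small-cancellation realization}

We now construct one group that serves in both Theorem~\ref{thm:growth}(a) and Theorem~\ref{thm:measurable}.

\begin{proof}[Proof of Theorems~\ref{thm:growth}(a) and~\ref{thm:measurable}]
List all triples $(Y_i,L,M)$ and $(G_i,L,M)$, with $i,L,M$ positive integers, in a single sequence.
For the $j$-th triple, choose $X_j\in\cX_{n_j}$ by Proposition~\ref{prop:growth-obstruction} or Proposition~\ref{prop:robust-obstruction}.
We may arrange that $n_1\geq24$ and $n_{j+1}\geq4n_j+14$.
By \eqref{eq:girth}, the girths satisfy $g_1>12$ and $g_{j+1}\geq g_j+6$, and $\diam(X_j)<4g_j$.
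So Theorem~\ref{thm:osajda} gives a $C'(1/6)$ labeling of $\Theta=\bigsqcup_jX_j$ by a finite alphabet $S$.
Let $K=G(\Theta)$.
Theorem~\ref{thm:graphical} gives isometric embeddings $\iota_j:X_j\to\Cay(K,S)$ that send the root to $1$.

Suppose that $f:K\to Y_i$ is a coarse embedding.
Choose an integer $L\geq1$ such that $f$ is $L$-Lipschitz and $d(f(1),y_i)\leq L$.
Apply Lemma~\ref{lem:coarse} with $R=R(Y_i,y_i,L)$ to obtain an integer $M$.
If $(Y_i,L,M)$ is the $j$-th triple, then $f\circ\iota_j$ contradicts the choice of $X_j$.

Suppose next that $c:K\times\Omega\to G_i$ is as in Definition~\ref{def:measurable}.
Put $f_\omega(k)=c(k^{-1},\omega)^{-1}$.
The cocycle identity gives, for almost every $\omega$,
\begin{equation}\label{eq:cocycle}
        f_\omega(k)^{-1}f_\omega(kk')=f_{k^{-1}\omega}(k')
        \qquad(k,k'\in K).
\end{equation}
Let $\Omega_{L,M}$ be the set of $\omega$ such that $d(1,f_\omega(a))\leq L$ for all $a\in S^{\pm1}$, and $d(1,f_\omega(k'))\leq2$ for at most $M$ elements $k'\in K$.
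Since $S$ is finite and Definition~\ref{def:measurable}(ii) holds, we can choose integers $L,M\geq1$ with $\mu(\Omega_{L,M})\geq99/100$.

Let $(G_i,L,M)$ be the $j$-th triple.
By \eqref{eq:cocycle}, a vertex $x$ of $X_j$ is $(L,M)$-good for $f_\omega\circ\iota_j$ whenever $\iota_j(x)^{-1}\omega\in\Omega_{L,M}$.
The action preserves $\mu$, so each vertex is bad with probability at most $1/100$.
Hence, for some $\omega$, at most $|V(X_j)|/100$ vertices are bad.
This again contradicts the choice of $X_j$.
\end{proof}

\section{A universal graph just above exponential growth}\label{sec:universal}

The construction is a truncated version of the Fr\'echet embedding of a metric space into $\ell^\infty$.
The coordinates are stored as exponents of primes.

\begin{proposition}\label{prop:universal}
Let $w:\N\to[0,\infty)$ be nondecreasing.
There is a connected locally finite graph $U_w$, with a vertex $o$ satisfying $|B(o,r)|\leq(r+1)2^{w(r)}$ for all $r\in\N$, that coarsely contains every connected bounded-degree graph $X$ with a vertex $x_0$ such that
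\[
        \frac{w(r)}{\log(1+|B_X(x_0,2r)|)}\longrightarrow\infty .
\]
\end{proposition}

\begin{proof}
The vertices of $U_w$ are the pairs of integers $(r,a)$ with $r\geq0$ and $1\leq a\leq2^{w(r)}$.
Distinct vertices $(r,a)$ and $(r',a')$ are adjacent if $|r-r'|\leq1$ and $|v_p(a)-v_p(a')|\leq2$ for every prime $p$, where $v_p$ is the $p$-adic valuation.
Every vertex can be joined to $o=(0,1)$ by removing prime factors one at a time and then decreasing $r$.
Local finiteness and the growth bound hold because $r$ changes by at most $1$ along an edge.

Let $X$ be as in the statement, with maximum degree at most $\Delta$.
Write $|x|=d(x_0,x)$ and $b(r)=\log(1+|B_X(x_0,2r)|)$.
List the vertices in order of nondecreasing $|x|$, and let $p_x$ be the $i$-th prime when $x$ is the $i$-th vertex.
The $i$-th prime is at most $(i+1)^2$, so $\log p_z\leq2b(r)$ whenever $|z|\leq2r$.

Since $w(r)/b(r)\to\infty$, there is a function $k:\N\to\N$ that tends to infinity and satisfies
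\[
        k(0)=0,\qquad 0\leq k(r+1)-k(r)\leq1,\qquad
        2k(r)(\Delta+1)^{k(r)}b(r)\leq w(r).
\]
In particular $k(r)\leq r$.
Define
\[
        a_x=\prod_{z\in V(X)}p_z^{\,\max\{0,\;k(|x|)-d(x,z)\}} .
\]
At most $(\Delta+1)^{k(|x|)}$ vertices $z$ contribute, and they all satisfy $|z|\leq2|x|$.
Thus $\log a_x\leq w(|x|)$, and $F(x)=(|x|,a_x)$ is a vertex of $U_w$.
When $x$ moves along an edge, each exponent changes by at most $2$.
So $F$ is $1$-Lipschitz.

Now let $d=d(x,y)$, where $|x|\geq|y|$.
Then $|x|\geq d/2$, and
\[
        v_{p_x}(a_x)-v_{p_x}(a_y)
        =k(|x|)-\max\{0,k(|y|)-d\}
        \geq\min\{k(|x|),d\}
        \geq k(\lceil d/2\rceil).
\]
Hence $d(F(x),F(y))\geq\frac12k(\lceil d/2\rceil)$, and $F$ is a coarse embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(b)]
Take $w=\frac12\log V$.
Then $(r+1)2^{w(r)}\leq V(r)$ for large $r$.
Also $w(r)/r\to\infty$, while $\log(1+|B_X(x_0,2r)|)=O(r)$ in every bounded-degree graph $X$.
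So $U_w$ coarsely contains every connected bounded-degree graph.
\end{proof}

\section{Obstruction graphs inside finite groups}

The aim of this section is the following supply of graphs.

\begin{proposition}\label{prop:finite-groups}
For every integer $P\geq3$ there is an integer $b\geq1$ such that, for all large $n$, at least $n^{bn/3}$ isomorphism classes of cubic graphs $X$ on $bn$ vertices have the following property.
There are a finite group $H$, elements $h_1,\dots,h_q\in H$ with $2\leq q\leq n^{4/P}$, and an injection $\phi:V(X)\to H$ such that
\[
        \phi(x)^{-1}\phi(y)\in\{h_1^{\pm1},\dots,h_q^{\pm1}\}
        \qquad\text{whenever $x$ and $y$ are adjacent.}
\]
\end{proposition}

We obtain the finite groups from Wise's quasiconvex hierarchy theorem \cite[Theorem~13.3]{Wise}, in the following form; see also \cite[Theorem~10.2]{AGM}.

\begin{theorem}[Wise]\label{thm:wise}
Let $\Gamma=\Gamma_0*_C\Gamma_1$ be hyperbolic, with $C$ finitely generated and quasiconvex in $\Gamma$.
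If $\Gamma_0$ and $\Gamma_1$ are hyperbolic and virtually compact special, then $\Gamma$ is virtually compact special.
\end{theorem}

We need only two other facts about virtually compact special groups: they include the finitely generated free groups, and they are residually finite \cite{HW}.

\subsection{The group of a labeled graph and its vertices}

Let $X$ be a finite labeled graph, and let $S_X$ be the set of letters that occur on it.
Define
\[
        \Gamma(X)=\bigl\langle\, V(X)\sqcup S_X \bigm| xa=y\text{ for each edge from $x$ to $y$ labeled }a\,\bigr\rangle .
\]
Choose a root in each component, and eliminate the other vertices along a spanning forest.
This shows that $\Gamma(X)\cong G(X)*F$, where $G(X)$ is taken over the alphabet $S_X$ and $F$ is free on the roots.
A vertex corresponds to its root multiplied by the label of a path from that root.
If $X$ satisfies $C'(1/6)$, Theorem~\ref{thm:graphical} therefore shows that $\Gamma(X)$ is hyperbolic and that distinct vertices are distinct elements of $\Gamma(X)$.

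\begin{lemma}\label{lem:quasiconvex}
Let $P\geq3$.
Let $X$ be a finite graph of girth greater than $6P$, with a reduced labeling that has no piece of length $P$.
Then $X$ satisfies $C'(1/6)$.
Moreover, every set $U\subseteq V(X)$ with pairwise distances at least $6P$ freely generates a quasiconvex subgroup of $\Gamma(X)$.
\end{lemma}

\begin{proof}
In a reduced labeling, distinct paths that read the same word have distinct initial vertices.
So nonempty prefixes of pieces are pieces, and every piece has length less than $P$.
This gives $C'(1/6)$.

Form $X^+$ from $X$ by adding a vertex $*$ and, for each $u\in U$, an edge from $*$ to $u$ labeled by a new letter $b_u$.
Every simple cycle of $X^+$ has length greater than $6P$.
Let $w$ be a nonempty reduced word in $U^{\pm1}$, and let $\bar w$ be the corresponding word in the letters $b_u$.
Let $\Theta$ be the disjoint union of $X^+$ and a segment that reads $\bar w$.
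Its labeling is reduced.

We check that $\Theta$ satisfies $C'(1/6)$.
Consider a piece read along a path in $X^+$.
If it contains no new letter, it is a piece of $X$ and has length less than $P$.
Suppose that it contains a new letter.
That letter labels just one edge of $X^+$, so by reducedness only one path in $X^+$ reads the piece.
The piece is therefore also read on the segment, and so consists entirely of new letters.
A path in $X^+$ that uses only new edges has length at most $2<P$.
This proves $C'(1/6)$.

The segment adds no relators, so $G(\Theta)=G(X^+)$.
By Theorem~\ref{thm:graphical}, the element $\bar w$ has length exactly $|w|$ in $G(X^+)$.

Choose a base vertex in each component of $X^+$, taking $*$ in its own component.
Define a homomorphism $\Gamma(X)\to G(X^+)$ by fixing the letters and sending each vertex $x$ to the label of a path from the base vertex to $x$.
It sends each $u\in U$ to $b_u$, and it is $C$-Lipschitz for some $C$ independent of $w$.
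So $w$ has length at least $|w|/C$ in $\Gamma(X)$.
Thus $U$ freely generates an undistorted subgroup.
Undistorted subgroups of hyperbolic groups are quasiconvex.
\end{proof}

\subsection{Covers with a hierarchy}

The base graph below is built like a mod~$2$ homology cover.
The walls of such covers were used in \cite{AGS}, and were combined with virtual specialness in \cite{OsajdaRF}.
We use them only to cut the graph repeatedly.
All further covers of the base graph can be cut in the same way, and these covers are very numerous.

\begin{proof}[Proof of Proposition~\ref{prop:finite-groups}]
Fix a finite cubic graph $Q$ of girth $g>6P$ \cite{ES}, with edges $e_1,\dots,e_p$.
Let $\widehat Q$ be the graph on $V(Q)\times(\Z/2)^p$ in which $(z,\xi)$ is joined to $(z',\xi+\delta_i)$ whenever $e_i=zz'$.
Here $\delta_i$ is the $i$-th basis vector.
The graph $\widehat Q$ covers $Q$.
Put $b=|V(\widehat Q)|$, and orient the edges of $\widehat Q$.

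\smallskip
\emph{Step 1: counting covers.}
Choosing a permutation of $\{1,\dots,n\}$ for each edge of $\widehat Q$ defines an $n$-sheeted cover $X$ of $\widehat Q$ on the vertex set $V(\widehat Q)\times\{1,\dots,n\}$.
Different choices give different graphs.
With $s=bn$, the number of isomorphism classes of these cubic graphs is at least
\[
        \frac{(n!)^{3b/2}}{s!}\geq\frac{(n/e)^{3s/2}}{(bn)^s}\geq n^{s/3}
\]
for large $n$.
We show that, when $n$ is large, every such $X$ has the required property.
Note that $X$ covers $Q$, so its girth is at least $g$.

\smallskip
\emph{Step 2: a labeling with few letters.}
Let $m=\lceil n^{3/P}\rceil$.
Give each edge of $X$ above an edge $\beta$ of $\widehat Q$ the orientation of $\beta$ and the letter $(\beta,l)$, where $l\in\{1,\dots,m\}$ is chosen uniformly and independently for each edge.
This labeling is reduced, because $X\to\widehat Q$ is a covering.

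Two distinct paths of length $P$ that read the same word are lifts of one path in $\widehat Q$.
That path is simple, since $P<g$, so the two lifts share no edge.
A given pair of distinct lifts thus reads the same word with probability $m^{-P}\leq n^{-3}$.
There are at most $b3^Pn^2$ such pairs.
For $n>b3^P$ we may therefore fix a labeling with no piece of length $P$.
It uses at least $2$ and at most $3bm/2$ letters, and $3bm/2\leq n^{4/P}$ for large $n$.

Every subgraph $X'$ of $X$ satisfies the hypotheses of Lemma~\ref{lem:quasiconvex}.
In particular $\Gamma(X')$ is hyperbolic.

\smallskip
\emph{Step 3: the hierarchy.}
Each vertex of $X$ has a coordinate $\xi\in(\Z/2)^p$.
For $0\leq i\leq p$, a \emph{block of level $i$} is a subgraph of $X$ induced by prescribing $\xi_{i+1},\dots,\xi_p$.
We prove by induction on $i$ that $\Gamma(X')$ is virtually compact special for every block $X'$ of level $i$.
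A block of level $0$ has no edges, so its group is free.

Let $X'$ be a block of level $i\geq1$.
It consists of two blocks $X^0$ and $X^1$ of level $i-1$, on which $\xi_i=0$ and $\xi_i=1$ respectively, together with a matching between them.
The matching consists of the edges of $X'$ above $e_i=zz'$.
Let $U$ be the set of its endpoints in $X^0$.

We claim that distinct $u,v\in U$ are at distance at least $g-1\geq6P$.
Indeed, a shortest path from $u$ to $v$ projects to a nonbacktracking walk in $Q$ of positive length, with endpoints in $\{z,z'\}$.
If this walk has length less than $g-1$, it must be the single edge $e_i$, since $Q$ has girth $g$.
But crossing an edge above $e_i$ changes $\xi_i$, and $u,v$ both lie in $X^0$.
This proves the claim.
By Lemma~\ref{lem:quasiconvex}, the free group $F(U)$ embeds in $\Gamma(X')$ as a quasiconvex subgroup.

Let $T$ be the set of letters on the matching.
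Each letter determines an edge of $\widehat Q$, so the sets $S_{X^0}$, $S_{X^1}$ and $T$ are pairwise disjoint.
For $u\in U$, suppose that the matching edge leaving $u$ reads $a_u\in T^{\pm1}$ and ends at $u'\in V(X^1)$.
The presentation of $\Gamma(X')$ exhibits it as the pushout of
\[
        \Gamma(X^0)\longleftarrow F(U)\longrightarrow\Gamma(X^1)*F(T),
\]
where the left map is $u\mapsto u$ and the right map is $u\mapsto u'a_u^{-1}$.
Both maps are injective, because the resulting map $F(U)\to\Gamma(X')$ is injective.
So the pushout is an amalgamated free product over $F(U)$.

The first factor is virtually compact special by induction.
So is the second, by induction and Theorem~\ref{thm:wise} with trivial $C$.
A further application of Theorem~\ref{thm:wise} completes the inductive step.

\smallskip
\emph{Step 4: a finite quotient.}
The graph $X$ is the block of level $p$, so $\Gamma(X)$ is residually finite.
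Choose a finite quotient $H$ in which the vertices of $X$ remain distinct.
Let $\phi$ be the quotient map restricted to $V(X)$, and let $h_1,\dots,h_q$ be the images of the letters.
\end{proof}

\section{The amenable realization}\label{sec:amenable}

For a group $G$ acting on a set $\mathcal O$, write $J\wr_{\mathcal O}G=\bigl(\bigoplus_{\mathcal O}J\bigr)\rtimes G$.
We call the points of $\mathcal O$ \emph{sites} and the elements of $\bigoplus_{\mathcal O}J$ \emph{configurations}.
The conjugation $f\mapsto gfg^{-1}$ moves the value at a site $x$ to the site $gx$.
Set
\[
        A_0=(\Z/2)^4,\qquad A_1=(\Z/2)^{10},\qquad \Pi=A_0*A_1,
\]
and measure length in $\Pi$ with respect to $A_0\cup A_1$.

\subsection{Reducing the number of generators}

The next lemma uses the commutator trick of Neumann and Neumann \cite{NN}.
The logarithmic cost is in the spirit of Olshanskii and Osin \cite{OO}.

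\begin{lemma}\label{lem:compress}
There is an absolute constant $C_0$ with the following property.
Let $H$ be a finite group generated by $h_1,\dots,h_q$, where $q\geq2$.
Then there are a finite group $J$ containing $H$, a homomorphism $\pi:\Pi\to J$, and elements $w_i\in[\Pi,\Pi]$ of length at most $C_0\log q$ with $\pi(w_i)=h_i$.
\end{lemma}

\begin{proof}
After repeating a generator if necessary, we may assume that $q$ is odd.
Index the generators by $\Z/q$.
Embed $H$ in an alternating group $E$ of degree at least $5$.
Every element of $E$ is a commutator \cite{Ore}, so we can write $h_i=[\alpha_i,\beta_i]$ in $E$.

Let $\mathcal O=(\Z/q)^2$ and $J_0=E\wr_{\mathcal O}\Sym(\mathcal O)$, and identify $E$ with the configurations supported at the origin.
Let $\alpha$ be the configuration with value $\alpha_i$ at $(i,0)$ for each $i$, and trivial elsewhere.
Define $\beta$ in the same way, with value $\beta_i$ at $(0,i)$.
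Let $\sigma$ and $\tau$ be the translations by $(1,0)$ and $(0,1)$, and let $\delta$ be multiplication by $2$.
The two axes meet only at the origin, so
\[
        h_i=[\sigma^{-i}\alpha\sigma^i,\;\tau^{-i}\beta\tau^i].
\]
We have $\delta\sigma\delta^{-1}=\sigma^2$ and $\delta\tau\delta^{-1}=\tau^2$.
Using the binary expansion of $i$, we can write $\sigma^i$ and $\tau^i$ as words of length $O(\log q)$.
Thus $h_i$ is a commutator of two words of length $O(\log q)$ in the five elements $\alpha,\beta,\sigma,\tau,\delta$.

Embed $J_0$ in a finite symmetric group $J_1$.
Every permutation is a product of two elements of order at most $2$.
Write the five elements in this way, using $s_1,\dots,s_{10}\in J_1$.
Let $J=J_1\wr_{A_0}A_0$, and identify $J_1$ with the configurations supported at the identity.
Choose distinct $a_1,\dots,a_{10}\in A_0$, and let $e_1,\dots,e_{10}$ be a basis of $A_1$.

Define $\pi$ to be the inclusion on $A_0$, and let $\pi(e_l)$ be the configuration with the single value $s_l$ at the site $a_l$.
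These ten configurations commute and have order at most $2$, so $\pi$ is well defined.
Moreover $\pi(a_l^{-1}e_la_l)=s_l$.
Each of the five elements is thus the image of an element of length at most $6$.
Substituting these into the commutator above gives $w_i$.
\end{proof}

\begin{proposition}\label{prop:one-step}
Let $\Lambda$ be a bounded-degree graph with a vertex $o$, and let $k,L,M\geq1$ be integers.
There is a homomorphism $\pi$ from $\Pi$ to a finite group with the following property.
Suppose that $W$ is a finitely generated group, and that $\psi:\Pi\to W$ is a $k$-Lipschitz homomorphism with
\begin{equation}\label{eq:kernels}
        \ker\psi\cap[\Pi,\Pi]=\ker\pi\cap[\Pi,\Pi].
\end{equation}
Then no $(L,M)$-regular map $W\to\Lambda$ sends $1$ to $o$.
\end{proposition}

\begin{proof}
Let $\Delta$ bound the degrees of $\Lambda$.
Fix an integer $P\geq\max\{3,\,60C_0kL\log(\Delta+1)\}$, and let $b$ be given by Proposition~\ref{prop:finite-groups}.
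For large $n$, put $s=bn$ and
\[
        L'=\Bigl\lceil\frac{4C_0kL\log n}{P}\Bigr\rceil\leq\frac{5C_0kL\log n}{P}.
\]
Then $(\Delta+1)^{3L'}\leq n^{1/4}$.
The bound in Lemma~\ref{lem:count} for $(L',M)$ is therefore at most $(2M^3n^{1/4})^s$, which is less than $n^{s/3}$ for large $n$.
So some graph $X$ from Proposition~\ref{prop:finite-groups} has a component $X_0$ that admits no $(L',M)$-regular map into $\Lambda$ with $o$ in its image.

Let $H$, $h_1,\dots,h_q$ and $\phi$ be the data for $X$.
After a left translation, $\phi$ sends some vertex of $X_0$ to $1$.
It then maps $X_0$ into $H_0=\langle h_1,\dots,h_q\rangle$.
Let $\pi$ and $w_i$ be given by Lemma~\ref{lem:compress} for $H_0$.

If $\psi$ is as in the statement, then \eqref{eq:kernels} shows that $h_i\mapsto\psi(w_i)$ defines an injective homomorphism $H_0\to W$.
Each $\psi(w_i)$ has length at most $kC_0\log q\leq4kC_0(\log n)/P$.
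Compose $\phi|_{X_0}$ with this homomorphism, and then with an $(L,M)$-regular map $W\to\Lambda$ that sends $1$ to $o$.
The result is $(L',M)$-regular and has $o$ in its image, contrary to the choice of $X_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:amenable}}

Let $\Gr$ be the first Grigorchuk group, acting on finite and infinite binary words.
It is residually finite, acts transitively on each level $\{0,1\}^n$, and has intermediate growth \cite{Grigorchuk}.
Let $\mathcal O$ be the orbit of the ray $1^\infty$ fixed by the standard generators $b,c,d$.
Bartholdi and Erschler \cite{BE12} proved that $(\Z/2)\wr_{\mathcal O}\Gr$ has subexponential growth.
The same is then true of
\[
        W_\infty=(A_0\times A_1)\wr_{\mathcal O}\Gr,
\]
which embeds in a direct product of $14$ copies of that group.

We follow the scheme of \cite{BE14,BE17}, in which the scale is fixed before the finite group is chosen.
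Related constructions with two lamp sites appear in \cite{Brieussel,BZ}.

Let $\Phi=\Gr*\Pi$, generated by $A_0\cup A_1$ and the standard generators of $\Gr$.
Let $\theta_\infty:\Phi\to W_\infty$ be the identity on $\Gr$ and place both $A_0$ and $A_1$ at the site $1^\infty$.
Given $n\geq1$ and a homomorphism $\pi:\Pi\to J$, let
\[
        \theta_{n,\pi}:\Phi\to J\wr_{\{0,1\}^n}\Gr
\]
be the identity on $\Gr$, place $\pi(a)$ at the site $1^n$ for $a\in A_0$, and place $\pi(a)$ at the site $1^{n-1}0$ for $a\in A_1$.

\begin{lemma}\label{lem:limit}
For each $r$ there is $n(r)$ such that, for all $n\geq n(r)$ and all $\pi$, every element of $\ker\theta_\infty$ of length at most $r$ lies in $\ker\theta_{n,\pi}$.
\end{lemma}

\begin{proof}
Choose $n(r)$ so that, for $g,g'\in\Gr$ of length at most $r$, the rays $g1^\infty$ and $g'1^\infty$ are equal as soon as their first $n(r)-1$ letters agree.
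An element of $\ker\theta_\infty$ of length at most $r$ can be written as $\prod_lg_lc_lg_l^{-1}$, with $c_l\in A_0\cup A_1$ and with each $g_l\in\Gr$ of length at most $r$.
Group the indices $l$ according to the ray $\xi=g_l1^\infty$.
Within each group, the product of the $c_l$ is trivial in $A_0\times A_1$.

Under $\theta_{n,\pi}$, the factors belonging to $\xi$ are supported on the two children of the prefix of $\xi$ of length $n-1$.
Those from $A_0$ lie on one child, and those from $A_1$ lie on the other.
Different rays $\xi$ give different prefixes.
So the product is trivial at every site.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
List all quadruples $(\Lambda_i,o,L,M)$, with $o\in V(\Lambda_i)$ and $L,M$ positive integers, in a single sequence.
Let $v_\infty$ be the growth function of $W_\infty$ for the generators given by $\theta_\infty$.
We choose integers $r_j,n_j$ and homomorphisms $\pi_j:\Pi\to J_j$ to finite groups recursively, starting from $n_0=0$.

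At stage $j\geq1$, use subexponential growth to choose $r_j\geq1$ with
\begin{equation}\label{eq:radius}
        v_\infty(r_j)\prod_{i<j}|J_i|^{2^{n_i}}\leq2^{r_j/j}.
\end{equation}
Choose $n_j>n_{j-1}$ with $n_j\geq n(2r_j)$.
Choose $g_j\in\Gr$ with $g_j(1^{n_j-1}0)=1^{n_j}$, and put $k_j=2|g_j|+1$.
Finally, let $\pi_j$ be given by Proposition~\ref{prop:one-step} for $k_j$ and the $j$-th quadruple.
Set
\[
        \theta_j=\theta_{n_j,\pi_j},\qquad W=\Phi\Big/\bigcap_j\ker\theta_j .
\]

\smallskip
\emph{Growth.}
Consider two elements of $\Phi$ of length at most $r_j$.
Suppose that they have the same image under $\theta_\infty$, and the same configurations under $\theta_1,\dots,\theta_{j-1}$.
They have the same image in $\Gr$, so they agree under $\theta_i$ for $i<j$.
They agree under $\theta_i$ for $i\geq j$ by Lemma~\ref{lem:limit}.
By \eqref{eq:radius}, the growth function of $W$ thus satisfies $v_W(r_j)\leq2^{r_j/j}$.
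Since $v_W$ is submultiplicative,
\[
        \lim_{r\to\infty}\frac{\log v_W(r)}r=\inf_{r\geq1}\frac{\log v_W(r)}r=0 .
\]
The group $W$ maps onto $\Gr$, so its growth is intermediate.
The target of each $\theta_j$ embeds in the direct product of $\Gr$ and a finite group, so $W$ is residually finite.

\smallskip
\emph{No regular maps.}
Define $\psi_j:\Pi\to\Phi$ by $\psi_j(a)=a$ for $a\in A_0$ and $\psi_j(a)=g_jag_j^{-1}$ for $a\in A_1$.
This homomorphism is $k_j$-Lipschitz.
The composite $\theta_j\psi_j$ is $\pi_j$, placed at the site $1^{n_j}$.

For $i\neq j$, the composite $\theta_i\psi_j$ places $A_0$ at $1^{n_i}$ and $A_1$ at $g_j(1^{n_i-1}0)$.
These two sites are different.
Indeed, if $i<j$, then $g_j$ fixes $1^{n_i}$, because it fixes $1^{n_j-1}$.
If $i>j$, then $g_j$ moves $1^{n_i-1}$, because it moves $1^{n_j}$.
So $\theta_i\psi_j$ has abelian image and kills $[\Pi,\Pi]$.

It follows that the homomorphism $\Pi\to W$ induced by $\psi_j$ satisfies \eqref{eq:kernels} for $\pi_j$.
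A regular map $f:W\to\Lambda_i$ is $(L,M)$-regular for some integers $L,M\geq1$.
The quadruple $(\Lambda_i,f(1),L,M)$ occurs in our list, and this contradicts Proposition~\ref{prop:one-step}.

\smallskip
\emph{The (locally finite)-by-$\Z$ group.}
Here we use a diagonal product of the kind studied in \cite{BZ}.
Choose $\pi_j:\Pi\to J_j$ by Proposition~\ref{prop:one-step} for $k=2j+1$ and the $j$-th quadruple.
Let $\theta'_j:\langle t\rangle*\Pi\to J_j\wr_\Z\Z$ send $t$ to the shift, place $\pi_j(A_0)$ at the site $0$, and place $\pi_j(A_1)$ at the site $j$.
Let $W'$ be the quotient of $\langle t\rangle*\Pi$ by $\bigcap_j\ker\theta'_j$.

Define $\psi'_j(a)=a$ for $a\in A_0$ and $\psi'_j(a)=t^{-j}at^j$ for $a\in A_1$.
Then $\theta'_i\psi'_j$ places $A_0$ at $0$ and $A_1$ at $i-j$.
As before, \eqref{eq:kernels} holds, and $W'$ has no regular map into any $\Lambda_i$.

The kernel of $W'\to\Z$ is the increasing union of the subgroups
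\[
        F_r=\langle\, t^lat^{-l}:|l|\leq r,\ a\in A_0\cup A_1\,\rangle .
\]
The image of $F_r$ in the product of the factors with $j>2r$ is a quotient of $(A_0\times A_1)^{2r+1}$.
Its image in each of the finitely many other factors is also finite.
Hence $F_r$ is finite, and the kernel is locally finite.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{Proof of Corollaries \ref{cor:bounded-geometry} and \ref{cor:ME}}

A metric space has \emph{bounded geometry} if it has a coarsely dense subset $Z$ in which, for each $r$, the balls of radius $r$ have uniformly bounded cardinality.
For a locally compact second countable group, the set $Z$ in the proof of Proposition~\ref{prop:robust-obstruction} is such a subset.

\begin{proof}[Proof of Corollary~\ref{cor:bounded-geometry}]
Choose such a subset $Z_i$ in the $i$-th space; it is countable.
For each integer $L\geq1$, let $\Lambda_{i,L}$ be the bounded-degree graph on $Z_i$ that joins distinct points at distance at most $L$.
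Let $W$ be the group of intermediate growth that Theorem~\ref{thm:amenable} gives for these graphs.
A coarse embedding of $W$ into the $i$-th space is at bounded distance from a coarse embedding into $Z_i$.
By Lemma~\ref{lem:coarse}, the latter is a regular map into some $\Lambda_{i,L}$, which is impossible.

For the last assertion, take the target to be a finitely generated group $G$.
If $W$ were a subgroup of a finitely generated group quasi-isometric to $G$, it would coarsely embed into $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ME}]
Let $G$ be a finitely generated group.
By Theorem~\ref{thm:measurable}, some finitely generated group $K$ does not measurably embed into $G$.
By Lemma~\ref{lem:ME}, $K$ is not a subgroup of any countable group measure equivalent to $G$.
\end{proof}

The graphs in \cite[Theorem~1.1]{TD} may have uncountably many components.
However, the quasi-action moves any coarse embedding of a finitely generated group into one of finitely many fixed components.
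So that theorem follows from either Theorem~\ref{thm:growth}(a) or Theorem~\ref{thm:amenable}.

\subsection{How small can the groups be?}

Groups of intermediate growth cannot serve in Theorem~\ref{thm:growth}(a) in general.
Indeed, Proposition~\ref{prop:universal} with $w(r)=r$ gives a single graph satisfying \eqref{eq:growth} that coarsely contains every group of subexponential growth.
Amenable groups cannot serve in Theorem~\ref{thm:measurable}, because every infinite countable amenable group is measure equivalent to $\Z$ \cite{OW}.

In Theorem~\ref{thm:amenable}, ``intermediate growth'' cannot be replaced by ``virtually nilpotent'' or by ``metabelian''.
Each of these two classes contains only countably many finitely generated groups, and these all embed in one finitely generated group.
We have not been able to decide whether the group in Theorem~\ref{thm:amenable} can be solvable.
Finitely generated solvable groups have finite twin-width \cite{BGTT}, which suggests that counting subgraphs will not answer this question.

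\end{document}
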